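\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dz}{\,\mathrm{d}x\mathrm{d}t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Doubly nonlinear systems in arbitrary noncylindrical domains]{Doubly nonlinear systems in arbitrary noncylindrical domains: existence and continuity in time for all exponents}
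\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cauchy--Dirichlet problem for
\[
\partial_t\big(|u|^{q-1}u\big)-\Div D_\xi f(x,t,u,Du)=-D_uf(x,t,u,Du)
\]
has a variational solution in every bounded measurable set $E\subset\R^n\times[0,T)$, for all $q>0$ and $p>1$. The integrand is convex and $p$-coercive and is not subject to a growth bound from above. The boundary values may depend on time. For open $E$, integrands of $p$-growth and time-independent boundary values, our solution is a weak solution with one-sided limits in $L^{q+1}$ at every time. It is continuous unless $E$ loses a set of positive measure at a single instant. Finally, under a measure density condition, \emph{every} variational solution is continuous in $L^{q+1}$ if the shrinking of $E$ is H\"older continuous with exponent $\frac1p$. This exponent is optimal for all $n$, $p$ and $q$.
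\end{abstract}

\maketitle

\section{Introduction}
This paper deals with doubly nonlinear parabolic systems on a bounded set $E$ in space-time whose time slices $E^t$ vary with $t$. The model case is
\begin{equation}\label{eq:model}
\partial_t\big(|u|^{q-1}u\big)-\Div\big(|Du|^{p-2}Du\big)=0,\qquad q>0,\quad p>1.
\end{equation}
It contains the porous medium and fast diffusion systems ($p=2$) and the parabolic $p$-Laplace system ($q=1$). The introduction of \cite{SSSS2} gives an account of the applications.

We first recall what is known. In cylinders, a basic existence theorem is that of Alt and Luckhaus \cite{AL}. B\"ogelein, Duzaar, Marcellini and Scheven \cite{BDMS} developed a nonlinear minimizing movement scheme which produces variational solutions, a notion going back to Lichnewsky and Temam \cite{LT}. Sch\"atzler \cite{Sch} included time-dependent boundary values for integrands of $p$-growth.

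In moving domains, linear equations were studied in \cite{BHL,GS}, among many other works, and equations of $p$-Laplace type in Lipschitz domains in \cite{CNO,Par}. For $q=1$, B\"ogelein, Duzaar, Scheven and Singer \cite{BDSS} constructed variational solutions in all open sets with $\Le^{n+1}(\partial E)=0$. Sch\"atzler, Scheven, Siltakoski and Stanko treated arbitrary $q>0$, first in nondecreasing domains \cite{SSSS1} and then in general ones \cite{SSSS2}.

The article \cite{SSSS2} is the closest to ours. Its existence theorem requires an open set with $\Le^{n+1}(\partial E)=0$, an integrand of $p$-growth, time-independent data, and
\begin{equation}\label{eq:old}
p>\max\Big\{1,\tfrac{n(q+1)}{n+q+1}\Big\}.
\end{equation}
Continuity in $L^{q+1}$ is obtained there for $p\ge\frac{(n+1)(q+1)}{n+q+1}$, under a measure density condition, if the shrinking of $E$ is controlled by a function in $W^{1,r}$ with a certain $r=r(n,p,q)\ge p'$. A condition of this kind also enters the regularity theory in \cite{MSS}. Two questions are raised in \cite{SSSS2}: whether the second lower bound on $p$ is optimal, and which condition on the evolution of $E$ is the right one for continuity.

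Our main result is that existence needs none of the above restrictions. It holds for all $p>1$ and $q>0$, in every measurable set, without a growth bound from above and with time-dependent data.

We also address the two questions. No lower bound on $p$ is needed for continuity. The condition on $E$ depends on whether one asks for one continuous solution or for the continuity of all variational solutions. In the first case the speed of shrinking is irrelevant, and only sudden inward jumps have to be excluded. In the second case the threshold is the H\"older exponent $\frac1p$, independently of $n$ and $q$.

\section{Setting and main results}
\subsection{Notation and assumptions}
Throughout, $n,N\ge1$, $p\in(1,\infty)$ and $q\in(0,\infty)$ are arbitrary, and $p'=\frac p{p-1}$. We fix a bounded open set $\Omega\subset\R^n$ and $T\in(0,\infty)$, and write $\Omega_\tau:=\Omega\times[0,\tau)$. For a Lebesgue measurable set $E\subset\Omega_T$ we put $E^t:=\{x:(x,t)\in E\}$ and $E_+:=E\cap\{t>0\}$. Let $X:=L^{q+1}(\Omega,\R^N)$ and
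\[
\beta(u):=|u|^{q-1}u,\qquad
\bb[u,v]:=\tfrac q{q+1}|u|^{q+1}+\tfrac1{q+1}|v|^{q+1}-\beta(u)\cdot v\ge0 .
\]
For $u,v\in X$ we set $\BB[u,v]:=\int_\Omega\bb[u,v]\dx$. We abbreviate $\D u:=(u,Du)$ and $f(\D u):=f(x,t,u,Du)$. The problem under consideration is
\begin{equation}\label{eq:problem}
\left\{\begin{array}{cl}
\partial_t\beta(u)-\Div D_\xi f(\D u)=-D_uf(\D u)&\text{in }E,\\[3pt]
u=u_*&\text{on }\bigcup_t\partial E^t\times\{t\},\\[3pt]
u(\cdot,0)=u_o&\text{in }E^0,
\end{array}\right.
\end{equation}
with data
\begin{equation}\label{eq:data}
u_o\in X,\qquad u_*\in L^p\big(0,T;W^{1,p}(\Omega,\R^N)\big)\cap W^{1,1}(0,T;X).
\end{equation}
The integrand $f\colon\Omega_T\times\R^N\times\R^{Nn}\to[0,\infty]$ is measurable for the product of the Lebesgue sets of $\Omega_T$ and the Borel sets of $\R^N\times\R^{Nn}$. For some $\nu>0$ it satisfies
\begin{equation}\label{eq:f}
\left\{\begin{array}{l}
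f(x,t,\cdot,\cdot)\text{ is convex and lower semicontinuous for a.e. }(x,t),\\[3pt]
f(x,t,u,\xi)\ge\nu|\xi|^p,\qquad f(\D u_*)\in L^1(\Omega_T).
\end{array}\right.
\end{equation}
The lateral boundary condition is expressed by the spaces
\begin{align*}
V^{p,0}(E)&:=\big\{w\in L^p\big(0,T;W^{1,p}_0(\Omega,\R^N)\big):w=0\text{ a.e. in }\Omega_T\setminus E\big\},\\
V^p_q(E)&:=\big(u_*+V^{p,0}(E)\big)\cap L^{q+1}(\Omega_T,\R^N).
\end{align*}
The elements of $V^p_q(E)\cap W^{1,1}(0,T;X)$ are called \emph{comparison maps}.

\begin{definition}\label{def:sol}
A map $u\in L^\infty(0,T;X)\cap V^p_q(E)$ is a \emph{variational solution} of \eqref{eq:problem} if, for every comparison map $v$ and a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{eq:VI}
\begin{split}
&\BB[u(\tau),v(\tau)]+\iint_{\Omega_\tau}f(\D u)\dz\\
&\qquad\le\BB[u_o,v(0)]+\iint_{\Omega_\tau}\big[f(\D v)+\partial_tv\cdot(\beta(v)-\beta(u))\big]\dz .
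\end{split}
\end{equation}
\end{definition}

\begin{remark}
This is the inequality that is established in \cite[Section 4.5]{SSSS2}, here with a larger class of comparison maps. In \cite[Definition 2.1]{SSSS2} the integrals are restricted to $E$, which affects only the initial term. If $u_o$ is extended by $u_*(0)$ outside $E^0$, the two versions agree whenever $v(0)=u_*(0)$ outside $E^0$. In general the integral over $\Omega$ is needed. For instance, if $E=\Omega\times(0,T)$, an initial term taken over $E^0=\emptyset$ would force $u(\tau)\to v(0)$ as $\tau\downarrow0$ for every $v$ of finite energy.
\end{remark}

\subsection{Main results}
We begin with the existence theorem.

\begin{theorem}\label{thm:exist}
Let $p>1$ and $q>0$, and let $E\subset\Omega_T$ be measurable. If \eqref{eq:data} and \eqref{eq:f} hold, then \eqref{eq:problem} has a variational solution.
\end{theorem}

Since $f$ may take the value $\infty$, this includes obstacles and gradient constraints that are merely measurable in $(x,t)$, provided that $u_*$ obeys them. The proof also covers the total variation, that is, the endpoint $p=1$; see Theorem~\ref{thm:abstract}.

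In such generality there may be few comparison maps, and \eqref{eq:VI} is then a weak requirement. We therefore examine the solution more closely under the assumptions
\begin{equation}\label{eq:G}
\left\{\begin{array}{l}
E\text{ is relatively open in }\Omega_T,\\[3pt]
u_*\text{ does not depend on }t,\text{ and }u_o=u_*\text{ a.e. in }\Omega\setminus E^0,\\[3pt]
f(x,t,u,\xi)\le L\big(|\xi|^p+|u|^p+G(x)\big)\text{ with }L>0,\ 0\le G\in L^1(\Omega).
\end{array}\right.
\end{equation}
The condition on $u_o$ is a normalization, since \eqref{eq:problem} involves $u_o$ only on $E^0$. A field $\sigma\in L^{p'}(\Omega_T,\R^N\times\R^{Nn})$ is called a \emph{flux} of $u$ if
\begin{equation}\label{eq:flux}
\iint_{E}\beta(u)\cdot\partial_t\varphi\dz=\iint_E\sigma\cdot\D\varphi\dz
\qquad\text{for all }\varphi\in C_0^\infty(E_+,\R^N).
\end{equation}
Thus $u$ has a flux exactly if the distribution $\partial_t\beta(u)$ extends to an element of $(V^{p,0}(E))'$. We call $u$ a \emph{weak solution} if it has a flux with $\sigma\in\partial f(\D u)$ a.e.\ in $E$, where $\partial f$ is the subdifferential with respect to $(u,\xi)$. For differentiable $f$ this is the usual weak form of the system.

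\begin{definition}
The set $E$ has a \emph{flat top} at the time $\tau\in(0,T)$ if there is a measurable set $S\subset\Omega\setminus E^\tau$ with $\Le^n(S)>0$ and $\esslim_{t\uparrow\tau}\Le^n(S\setminus E^t)=0$.
\end{definition}

Two further conditions occur in some of the statements. The first is the measure density condition: for some $\delta\in(0,1)$,
\begin{equation}\label{eq:density}
\Le^n\big(B_r(x)\setminus E^t\big)\ge\delta\Le^n(B_r)\qquad\text{for all }t\in[0,T),\ x\in\partial E^t,\ r>0 .
\end{equation}
The second restricts the shrinking of $E$. With $d(x,t):=\dist(x,\R^n\setminus E^t)$ it reads
\begin{equation}\label{eq:modulus}
d(x,s)\le d(x,t)+\omega(t-s)\qquad\text{for all }x\in\R^n,\ 0\le s\le t<T,
\end{equation}
where $\omega$ is continuous and strictly increasing with $\omega(0)=0$. By the triangle inequality, \eqref{eq:modulus} follows from the bound $\sup_{y\in\Omega\setminus E^t}\dist(y,\Omega\setminus E^s)\le\omega(t-s)$ used in \cite{SSSS2}.

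\begin{theorem}\label{thm:regular}
Assume \eqref{eq:data}, \eqref{eq:f} and \eqref{eq:G}. Then there is a variational solution $u$ with the following properties.
\begin{enumerate}
\item[(i)] $u$ is a weak solution.
\item[(ii)] The limits $u(\tau+)$ for $0\le\tau<T$ and $u(\tau-)$ for $0<\tau\le T$ exist in the norm of $X$, and $u(0+)=u_o$.
\item[(iii)] If $E$ has no flat top at $\tau\in(0,T)$, then $u(\tau-)=u(\tau+)$. In particular, $u\in C^0([0,T];X)$ if $E$ has no flat top.
\end{enumerate}
Conversely, suppose that $E$ satisfies \eqref{eq:density}, that $E_+$ is the interior of its closure, and that $E$ has a flat top at $\tau$. Then there is an integrand as in \eqref{eq:f} and \eqref{eq:G} for which no variational solution with $u_o=u_*=0$ is continuous at $\tau$.
\end{theorem}

\begin{remark}\label{rem:flat}
There is no flat top if $t\mapsto\Le^n(E^t)$ is left-continuous, because $\Le^n(E^\tau\setminus E^t)\to0$ as $t\to\tau$ for open $E$. This covers Petrovski\u\i{} cusps $\{|x|<K(\tau-t)^\lambda\}$ with any $\lambda>0$, including those whose tip is an irregular boundary point \cite{BBG}.

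There is also no flat top if \eqref{eq:density} and \eqref{eq:modulus} hold with an arbitrary $\omega$. Otherwise, Lemma~\ref{lem:density}\,(b) at a density point $x\in S$ would give $r>0$ with $r\le d(x,t)\le\omega(\tau-t)$ for a.e.\ $t<\tau$ close to $\tau$.
\end{remark}

The last theorem concerns all variational solutions.

\begin{theorem}\label{thm:all}
Assume \eqref{eq:data}, \eqref{eq:f} and \eqref{eq:G}.
\begin{enumerate}
\item[(i)] Every variational solution has a flux with $\|\sigma\|_{L^{p'}}\le c(p,q,L)\mathcal M^{1/p'}$, where
\[
\mathcal M:=T\big(\|u_*\|^p_{W^{1,p}(\Omega)}+\|G\|_{L^1(\Omega)}\big)+\|u_o\|_X^{q+1}+\|u_*\|_X^{q+1}.
\]
\item[(ii)] Let $E$ satisfy \eqref{eq:density} and \eqref{eq:modulus} with
\begin{equation}\label{eq:osgood}
\int_0^1\frac{\mathrm{d}t}{\omega(t)^p}=\infty,
\end{equation}
for example with $\omega(t)=Ct^{1/p}$. Then every variational solution is a weak solution and belongs to $C^0([0,T);X)$.
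\item[(iii)] For all $n,N,p,q$ and $\alpha\in(0,\frac1p)$ there are $\Omega$, $T$, a bounded $u_o$, and a domain $E$ whose slices are balls and which satisfies \eqref{eq:modulus} with $\omega(t)=Ct^\alpha$, such that \eqref{eq:model} with $u_*=0$ has a variational solution that is not in $C^0([0,T);X)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proofs of (i) and (ii) use only comparison maps for which $v-u_*$ is smooth, so they apply to the solutions of \cite{SSSS2}. Part (i) removes the assumptions on the domain from \cite[Theorem 2.4]{SSSS2}. Part (ii) contains \cite[Theorem 2.6]{SSSS2}, since $W^{1,r}\subset C^{0,1/p}$ on an interval for $r\ge p'$. By (iii) the H\"older exponent is optimal. We do not claim that \eqref{eq:osgood} is optimal among the logarithmic corrections of $t^{1/p}$.
\end{remark}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} contains auxiliary results, in particular a family of truncations of $\bb$ that is suitable for systems.

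Theorem~\ref{thm:exist} is proved in Section~\ref{sec:exist}. In \cite{BDSS,SSSS2} the domain is approximated from outside by cylinders. We use instead a variant of the scheme of \cite{BDMS}, in which one minimizes over a whole time interval and then averages. The main point is compactness, which is where \eqref{eq:old} is needed in \cite{SSSS2}. We confine the approximations $u_h(t)$ to the closure $K(t)$ of the values of the comparison maps of finite energy. Helly's theorem then determines the limit of $\beta(u_h(t))$ on $K(t)-K(t)$, and the strict monotonicity of $\beta$ leaves room for only one cluster point. This last step is modeled on Opial's argument \cite{Op}. For related compactness methods see \cite{GKN,RS}.

In Section~\ref{sec:regular} the truncations give the equi-integrability on which Theorem~\ref{thm:regular} rests. In Section~\ref{sec:all} we combine them with the method of \cite{BDSS,SSSS2}, based on distance cut-offs and Hardy's inequality, to prove Theorem~\ref{thm:all}.

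\section{Preliminaries}\label{sec:prelim}
\subsection{Technical lemmas}
By \cite[Lemmas 3.1 and 3.4]{SSSS1}, for $u,v\in\R^N$ the three quantities
\begin{equation}\label{eq:comp}
\bb[u,v],\qquad(|u|+|v|)^{q-1}|u-v|^2,\qquad|\beta(u)-\beta(v)|\,|u-v|
\end{equation}
are comparable, with constants depending only on $q$. It follows that $\beta$ is uniformly continuous from bounded subsets of $L^{q+1}$ to $L^{(q+1)/q}$, and that
\begin{equation}\label{eq:bnorm}
\int_S|u-v|^{q+1}\le c\Big(\int_S\big(|u|^{q+1}+|v|^{q+1}\big)\Big)^{\frac12}\Big(\int_S\bb[u,v]\Big)^{\frac12}
\end{equation}
for measurable subsets $S$ of $\Omega$ or $\Omega_T$. Young's inequality gives
\begin{equation}\label{eq:coerc}
|u|^{q+1}\le c\big(\bb[u,v]+|v|^{q+1}\big),\qquad|v|^{q+1}\le c\big(\bb[u,v]+|u|^{q+1}\big).
\end{equation}

\begin{lemma}\label{lem:initial}
Assume \eqref{eq:G} and let $\tau\in[0,T)$. Every $w\in X$ with $w=u_*$ a.e.\ outside $E^\tau$ is a limit in $X$ of values $v(\tau)$ of comparison maps. Every variational solution satisfies $\esslim_{t\downarrow0}\|u(t)-u_o\|_X=0$.
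\end{lemma}

\begin{proof}
Take $v=u_*+\zeta(t)\phi(x)$, where $\phi\in C_0^\infty(E^\tau,\R^N)$ and $\zeta$ is smooth, supported close to $\tau$, and $\zeta(\tau)=1$. This gives the first claim. For $\tau=0$, \eqref{eq:VI} shows that the essential upper limit of $\BB[u(t),v(0)]$ as $t\downarrow0$ is at most $\BB[u_o,v(0)]$. Now let $v(0)\to u_o$ and use \eqref{eq:bnorm}.
\end{proof}

\begin{lemma}\label{lem:HB}
Assume \eqref{eq:f} and \eqref{eq:G}. Let $u\in V^p_q(E)$, and let $\Lambda$ be a linear functional on a subspace $\mathcal T\subset V^{p,0}(E)$ such that
\[
\Lambda(\varphi)\le\iint_{\Omega_T}\big[f(\D u+\D\varphi)-f(\D u)\big]\dz\qquad\text{for all }\varphi\in\mathcal T.
\]
Then $\Lambda(\varphi)=\iint_{\Omega_T}\sigma\cdot\D\varphi\dz$ on $\mathcal T$, where $\sigma\in\partial f(\D u)$ and $|\sigma|^{p'}\le c(|\D u|^p+G)$ a.e.
\end{lemma}

\begin{proof}
The functional $Y\mapsto\iint[f(\D u+Y)-f(\D u)]\dz$ on $L^p(\Omega_T,\R^N\times\R^{Nn})$ is convex and bounded on bounded sets. By the Hahn--Banach theorem, $\D\varphi\mapsto\Lambda(\varphi)$ has a linear extension below this functional. The extension is bounded, so it is given by some $\sigma\in L^{p'}$. Taking $Y=y\one_S$, with $S$ measurable and $y$ in a countable dense set, we get $\sigma\in\partial f(\D u)$ a.e. The bound follows from $\sigma\cdot y\le f(\D u+y)\le c(|\D u|^p+G+|y|^p)$ by optimizing in $y$.
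\end{proof}

\begin{lemma}\label{lem:density}
Let $E$ be relatively open and satisfy \eqref{eq:density}.
\begin{enumerate}
\item[(a)] If $w\in W_0^{1,p}(\Omega,\R^N)$ vanishes a.e.\ outside $E^t$, then
\[
\int_{E^t}\frac{|w|^p}{d(x,t)^{p}}\dx\le c\int_\Omega|Dw|^p\dx,
\]
with $c$ independent of $t$ and $w$.
\item[(b)] If $x$ is a density point of a measurable set $S$, there are $r,\eps>0$ such that $B_r(x)\subset E^t$ whenever $\Le^n(S\setminus E^t)<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in E^t$, the map $w$, extended by zero, vanishes on a fixed portion of $B_{2d(x,t)}(x)$. Hence the pointwise Hardy inequality $|w(x)|\le c\,d(x,t)M(|Dw|)(x)$ holds a.e., cf.\ \cite{Haj}, and the maximal theorem gives (a).

If $y\notin E^t$, then $B_{r/2}(y)$ either misses $E^t$ or meets $\partial E^t$. In both cases $\Le^n(B_r(y)\setminus E^t)\ge2^{-n}\delta\Le^n(B_r)=:2\eps$. Choose $r$ so small that $\Le^n(B_{2r}(x)\setminus S)\le\eps$. If $B_r(x)$ contains a point $y\notin E^t$, it follows that $\Le^n(S\setminus E^t)\ge\eps$. This proves (b).
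\end{proof}

\subsection{Truncations of the boundary term}
We use an analogue for systems of the renormalization known from scalar equations, see e.g.\ \cite{CW}. Some care is needed because $\bb[\cdot,v]$ is not Lipschitz at $u=0$ if $q<1$. The truncation levels must therefore avoid the value
\[
\gamma(v):=\bb[0,v]=\tfrac1{q+1}|v|^{q+1}.
\]
A \emph{weight} is a function $m\in C^1([0,\infty)^2,[0,1])$ which is constant near the origin and satisfies
\[
\partial_rm(r,g)=0\ \text{ for }\tfrac g2<r<2g,\qquad
[m]:=\sup\big(r|\partial_rm|+(r+g)|\partial_gm|\big)<\infty .
\]
It is \emph{monotone} if $\partial_rm\ge0$. We put $\hat m(u,v):=m(\bb[u,v],\gamma(v))$ and
\[
\Psi_m(u,v):=\int_0^{\bb[u,v]}m(r,\gamma(v))\,\mathrm{d}r,\qquad P_m(u,v):=\hat m(u,v)(u-v).
\]
For $m\equiv1$ these are $\bb[u,v]$ and $u-v$.

\begin{lemma}\label{lem:weight}
Let $m$ be a weight. The function $w\mapsto\Psi_m(\beta^{-1}(w),v)$ is of class $C^1$ with gradient $P_m(\beta^{-1}(w),v)$, and it is convex if $m$ is monotone. For $u,v\in W^{1,p}(\Omega,\R^N)$ we have $P_m(u,v)\in W^{1,p}(\Omega,\R^N)$ and
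\begin{equation}\label{eq:DP}
\big|\D P_m(u,v)-\hat m(u,v)\D(u-v)\big|\le c(q)[m]\big(|Du|+|Dv|\big).
\end{equation}
\end{lemma}

\begin{proof}
With $\psi(w):=\frac q{q+1}|w|^{(q+1)/q}$ we have $\bb[\beta^{-1}(w),v]=\psi(w)-w\cdot v+\gamma(v)$. This is a convex $C^1$ function of $w$ with gradient $\beta^{-1}(w)-v$, which gives the first assertion.

There is $\kappa=\kappa(q)>0$ such that $\frac12\gamma(v)<\bb[u,v]<2\gamma(v)$ for $|u|<\kappa|v|$. In this region $\hat m=m(\gamma(v),\gamma(v))$. Moreover, $\hat m$ is constant near $(0,0)$, and $\bb$ is $C^1$ on $\{u\ne0\}$. Thus $\hat m\in C^1(\R^{2N})$. For $u\neq0$ with $|u|\ge\kappa|v|$, \eqref{eq:comp} yields
\[
|u-v|\big(|D_u\bb|+|D_v\bb|\big)\le c|u|^{q-1}|u-v|^2+|u-v||\beta(u)-\beta(v)|\le c\,\bb .
\]
By \eqref{eq:coerc}, $|u-v||D\gamma(v)|\le c(\bb+\gamma(v))$ everywhere. Hence $|u-v||D\hat m|\le c[m]$. So $P_m$ is $C^1$ with bounded derivative, and the chain rule gives \eqref{eq:DP}.
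\end{proof}

Fix a nondecreasing $\vartheta\in C^\infty(\R)$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. Let
\begin{align*}
m^+(r,g)&:=\vartheta(g)+(1-\vartheta(g))\vartheta(r/4),\\
m^-(r,g)&:=\vartheta(g)\vartheta(4r)+(1-\vartheta(g))\vartheta(r/4).
\end{align*}
The derivatives $\partial_rm^\pm$ vanish unless $g<2$ and $4<r<8$, or $g>1$ and $\frac14<r<\frac12$. The derivatives $\partial_gm^\pm$ have compact support. Thus $m^\pm$ are monotone weights. So are the dilations $m^\pm_\lambda(r,g):=m^\pm(r/\lambda,g/\lambda)$, and $[m_\lambda^\pm]=[m^\pm]$.

\subsection{An interior chain rule}
The next proof uses forward and backward difference quotients in the manner of \cite{AL}.

\begin{lemma}\label{lem:chain}
Let $E$ be relatively open, and let $u\in L^\infty(0,T;X)\cap V^p_q(E)$ have a flux $\sigma$. Then $u$ has a representative that lies in $C^0(J;L^{q+1}(A,\R^N))$ for every compact cylinder $A\times J\subset E_+$.

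Moreover, let $m$ be a monotone weight, $v\in X\cap W^{1,p}(\Omega,\R^N)$ and $0<s<\tau<T$. If $\eta\ge0$ is Lipschitz on $\R^n\times[s,\tau]$ and vanishes outside $E$, then
\begin{equation}\label{eq:chain}
\Big[\int_\Omega\eta\Psi_m(u,v)\dx\Big]_{t=s}^{t=\tau}
=\int_s^\tau\!\!\int_\Omega\big[\partial_t\eta\,\Psi_m(u,v)-\sigma\cdot\D\big(\eta P_m(u,v)\big)\big]\dz .
\end{equation}
\end{lemma}

\begin{proof}
First let $0\le\eta\in C_0^\infty(E_+)$. For small $k\ne0$, denote by $\partial_t^k$ the difference quotient in time with step $k$, and let $\sigma_k(t):=\frac1k\int_t^{t+k}\sigma$. Testing \eqref{eq:flux} with Steklov averages gives
\[
\iint\partial_t^k\beta(u)\cdot\varphi\dz=-\iint\sigma_k\cdot\D\varphi\dz
\]
for smooth $\varphi$ supported near $\spt\eta$. By mollification this holds for $\varphi=\eta P_m(u,v)$. By convexity, $\partial_t^k\Psi_m(u,v)\ge\partial_t^k\beta(u)\cdot P_m(u,v)$ for $k>0$, and the opposite inequality holds for $k<0$. Letting $k\to0$ from both sides, we obtain
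\begin{equation}\label{eq:chain0}
\iint\partial_t\eta\,\Psi_m(u,v)\dz=\iint\sigma\cdot\D\big(\eta P_m(u,v)\big)\dz .
\end{equation}

Next let $0\le\phi\in C_0^\infty(\Omega)$, and let $J$ be an open interval with $\spt\phi\times J\subset E_+$. By \eqref{eq:chain0}, formula \eqref{eq:chain} holds with $m\equiv1$ and $\eta=\phi$ between any two Lebesgue points of $u\colon J\to X$, for every $v$. We choose a Lebesgue point $s$ with $|J|\,\|u(s)\|^p_{W^{1,p}}\le\int_J\|u\|_{W^{1,p}}^p\dt$ and take $v=u(s)$. This gives
\[
\esssup_{t\in J}\int_\Omega\phi\,\bb[u(t),u(s)]\dx\le c(\phi)\|\sigma\|_{L^{p'}(\Omega\times J)}\|u\|_{L^p(J;W^{1,p})}.
\]
The right-hand side tends to zero with $|J|$. In view of \eqref{eq:bnorm}, the essential limit of $u$ at any $t\in(0,T)$ exists in $L^{q+1}_{\rm loc}(E^t)$. It defines the required representative.

Finally, \eqref{eq:chain0} extends to nonnegative Lipschitz functions with compact support in $E_+$. For $\eta$ as in the statement, we apply it to $\zeta(t)(\eta-\eps)_+$ with $0\le\zeta\in C_0^\infty((s,\tau))$. The function $t\mapsto\int_\Omega(\eta-\eps)_+\Psi_m(u,v)\dx$ is continuous on $[s,\tau]$ by what we have just shown. Letting $\zeta\to\one_{(s,\tau)}$ and then $\eps\downarrow0$ proves \eqref{eq:chain}.
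\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}
We prove the following more general statement.

\begin{theorem}\label{thm:abstract}
Let $F_t\colon X\to[0,\infty]$, $t\in(0,T)$, have the following properties.
\begin{enumerate}
\item[(F1)] For a.e.\ $t$, the functional $F_t$ is convex and lower semicontinuous, and every bounded sequence in $X$ on which $F_t$ is bounded has a subsequence converging a.e.\ in $\Omega$.
\item[(F2)] The function $t\mapsto F_t(w(t))$ is measurable for all measurable $w\colon(0,T)\to X$.
\item[(F3)] The set $\mathcal A:=\{v\in W^{1,1}(0,T;X):\int_0^TF_t(v)\dt<\infty\}$ is not empty.
\end{enumerate}
Then for every $u_o\in X$ there is $u\in L^\infty(0,T;X)$ with $\int_0^TF_t(u)\dt<\infty$ such that, for every $v\in W^{1,1}(0,T;X)$ and a.e.\ $\tau$,
\begin{equation}\label{eq:absVI}
\begin{split}
&\BB[u(\tau),v(\tau)]+\int_0^\tau F_t(u)\dt\\
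&\qquad\le\BB[u_o,v(0)]+\int_0^\tau F_t(v)\dt+\iint_{\Omega_\tau}\partial_tv\cdot(\beta(v)-\beta(u))\dz .
\end{split}
\end{equation}
\end{theorem}

To deduce Theorem~\ref{thm:exist}, put $F_t(w):=\int_\Omega f(x,t,w,Dw)\dx$ if $w-u_*(t)$ lies in $W_0^{1,p}(\Omega,\R^N)$ and vanishes a.e.\ outside $E^t$, and $F_t(w):=\infty$ otherwise. The sublevel sets of $F_t$ are convex and bounded in $u_*(t)+W_0^{1,p}$. They are closed in $X$ by the lemmas of Mazur and Fatou, and precompact in $L^p$ by Rellich's theorem. This is (F1).

The $W_0^{1,p}$-norm, extended by $\infty$, is lower semicontinuous on $X$. So for measurable $w$ the set of times with $w(t)-u_*(t)\in W_0^{1,p}$ is measurable. On this set $w$ is measurable with values in $W^{1,p}$ by Pettis' theorem, and (F2) follows from Fubini's theorem. Finally, $u_*\in\mathcal A$, and $\int_0^TF_t(u)\dt<\infty$ implies $u\in V^p_q(E)$.

Conditions (F1)--(F3) also hold if $F_t(w)$ is the total variation in $\R^n$ of the zero extension of $w$, subject to $w=0$ outside $E^t$.

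\subsection{The approximating sequence}
For $t\in[0,T]$ we define the closed convex set
\[
K(t):=\text{closure of }\{v(t):v\in\mathcal A\}\text{ in }X.
\]
For $\ell\in\N$ let $h:=T/\ell$, $t_i:=ih$, $I_i:=(t_{i-1},t_i]$ and $z_0:=u_o$. Suppose that $z_{i-1}\in X$ is known. On $I_i$ we let $u_h$ be a minimizer of
\[
w\mapsto\int_{I_i}\Big[F_t(w(t))+\tfrac1h\BB[z_{i-1},w(t)]\Big]\dt
\]
in the class $\mathcal K_i:=\{w\in L^{q+1}(I_i;X):w(t)\in K(t)\text{ for a.e. }t\}$. This class is closed and convex. The functional is convex, lower semicontinuous by Fatou's lemma, coercive by \eqref{eq:coerc}, and finite on $\mathcal A$. Hence a minimizer exists. We then define $z_i\in X$ by
\begin{equation}\label{eq:zi}
\beta(z_i):=\frac1h\int_{I_i}\beta(u_h)\dt .
\end{equation}
For $t\in I_i$ we set $z_h(t):=z_i$, $z_h^-(t):=z_{i-1}$, $\pi_h(t):=t_i$ and
\[
W_h(t):=\beta(z_{i-1})+\frac1h\int_{t_{i-1}}^t\big(\beta(u_h(s))-\beta(z_{i-1})\big)\,\mathrm{d}s .
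\]
Then $W_h\in W^{1,1}(0,T;X')$ and $W_h(t_i)=\beta(z_i)$. We compare $u_h$ with $u_h+\eps(w-u_h)$, use the convexity of $F_t$, and let $\eps\downarrow0$. This gives
\begin{equation}\label{eq:EL}
\int_{I_i}F_t(u_h)\dt\le\int_{I_i}F_t(w)\dt+\iint_{\Omega\times I_i}\partial_tW_h\cdot(w-u_h)\dz
\qquad\text{for all }w\in\mathcal K_i .
\end{equation}

\subsection{Energy estimates}
For $H\in C^1(\R^N)$ with $|DH(w)|\le C(1+|w|^{1/q})$, write $R_H(w',w):=H(w')-H(w)-DH(w)\cdot(w'-w)$. Then, a.e.\ in $\Omega$,
\begin{equation}\label{eq:dchain}
\begin{split}
H(\beta(z_i))-H(\beta(z_{i-1}))&=\int_{I_i}\partial_tW_h\cdot DH(\beta(u_h))\dt\\
&\quad-\frac1h\int_{I_i}\big[R_H(\beta(z_{i-1}),\beta(u_h))+R_H(\beta(u_h),\beta(z_i))\big]\dt .
\end{split}
\end{equation}
This is seen by expanding the remainders, since the term containing $DH(\beta(z_i))$ has mean zero by \eqref{eq:zi}. For $H=\psi$, with $\psi$ from the proof of Lemma~\ref{lem:weight}, we have $D\psi(\beta(u))=u$ and $R_\psi(\beta(u'),\beta(u))=\bb[u',u]$. Therefore
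\[
\iint_{\Omega\times I_i}\partial_tW_h\cdot u_h\dz=\tfrac q{q+1}\big(\|z_i\|_X^{q+1}-\|z_{i-1}\|_X^{q+1}\big)+\Delta_i,
\]
where
\[
\Delta_i:=\frac1h\int_{I_i}\big(\BB[z_{i-1},u_h]+\BB[u_h,z_i]\big)\dt\ge0 .
\]
We take $w=v\in\mathcal A$ in \eqref{eq:EL}, integrate $\partial_tW_h\cdot v$ by parts, and use $\partial_t\gamma(v)=\partial_tv\cdot\beta(v)$. The result is
\begin{equation}\label{eq:dVI}
\begin{split}
&\BB[z_i,v(t_i)]+\Delta_i+\int_{I_i}F_t(u_h)\dt\\
&\qquad\le\BB[z_{i-1},v(t_{i-1})]+\int_{I_i}F_t(v)\dt+\iint_{\Omega\times I_i}\partial_tv\cdot(\beta(v)-W_h)\dz .
\end{split}
\end{equation}

Let $M:=\max_i\|z_i\|_X^{q+1}+\sum_i\Delta_i<\infty$. By \eqref{eq:coerc} we have $\frac1h\int_{I_i}\|u_h\|_X^{q+1}\dt\le cM$, and hence $\|W_h(t)\|_{X'}\le cM^{q/(q+1)}$ for all $t$. Summing \eqref{eq:dVI} for one fixed $v\in\mathcal A$ gives $M\le C+CM^{q/(q+1)}$. Here and below, $C$ does not depend on $h$. Consequently,
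\begin{equation}\label{eq:energy}
\sup_t\big(\|z_h\|_X+\|W_h\|_{X'}\big)+\sum_i\Delta_i+\int_0^T\big[\|u_h\|_X^{q+1}+F_t(u_h)\big]\dt\le C .
\end{equation}
In particular $\int_0^T(\BB[z_h^-,u_h]+\BB[u_h,z_h])\dt\le Ch$. By \eqref{eq:bnorm},
\begin{equation}\label{eq:close}
u_h-z_h\to0\quad\text{and}\quad u_h-z_h^-\to0\qquad\text{in }L^{q+1}(\Omega_T,\R^N).
\end{equation}
It follows that
\begin{equation}\label{eq:Wclose}
\int_0^T\|W_h-\beta(z_h)\|_{X'}\dt\le\int_0^T\|\beta(u_h)-\beta(z_h^-)\|_{X'}\dt\to0 .
\end{equation}

\subsection{Convergence almost everywhere}
We pass to subsequences without changing the notation. Let $(v_j)_{j\in\N}\subset\mathcal A$ be dense in $\mathcal A$ for the norm of the separable space $C^0([0,T];X)$. Then $\{v_j(t)\}_j$ is dense in $K(t)$ for every $t$.

Fix $j$. By \eqref{eq:dVI} and \eqref{eq:energy}, the step functions $t\mapsto\BB[z_h(t),v_j(\pi_h(t))]$ and the sums of their upward jumps are bounded independently of $h$. So their total variations are bounded. By Helly's theorem and a diagonal argument, we may assume that they converge for all $j$ and all $t\in(0,T]$. Since $v_j$ is continuous, $\BB[z_h(t),v_j(t)]$ converges as well. Taking differences, we find that
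\[
\int_\Omega\beta(z_h(t))\cdot(v_j(t)-v_k(t))\dx
\]
converges for all $j,k$ and $t$. By \eqref{eq:close} we may also assume that $\|u_h(t)-z_h(t)\|_X\to0$ for a.e.\ $t$. Thus, for a.e.\ $t$, the sequence $u_h(t)$ is bounded in $X$, lies in $K(t)$, and
\begin{equation}\label{eq:helly}
\lim_{h\to0}\int_\Omega\beta(u_h(t))\cdot(w-w')\dx\quad\text{exists for all }w,w'\in K(t).
\end{equation}

Fix such a time at which (F1) holds, and let $R>0$. We claim that
\begin{equation}\label{eq:cauchy}
\one_{\{F_t(u_h(t))\le R\}}\one_{\{F_t(u_{h'}(t))\le R\}}\|u_h(t)-u_{h'}(t)\|_{L^1(\Omega)}\to0\qquad\text{as }h,h'\to0 .
\end{equation}
If not, (F1) provides two subsequences of $u_h(t)$ that converge a.e., and hence in $L^1$, to different limits $w$ and $w'$. They converge weakly in $X$, so $w,w'\in K(t)$. Their images under $\beta$ are bounded in $X'$ and converge a.e., so they converge weakly to $\beta(w)$ and $\beta(w')$. Now \eqref{eq:helly} gives
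\[
\int_\Omega\big(\beta(w)-\beta(w')\big)\cdot(w-w')\dx=0 .
\]
Hence $w=w'$, a contradiction.

From \eqref{eq:cauchy}, dominated convergence and \eqref{eq:energy} we infer
\[
\limsup_{h,h'\to0}\int_0^T\min\big\{1,\|u_h-u_{h'}\|_{L^1(\Omega)}\big\}\dt\le\frac{2C}R .
\]
Since $R$ is arbitrary, $(u_h)$ is a Cauchy sequence in measure on $\Omega_T$. In view of \eqref{eq:energy}--\eqref{eq:Wclose}, there is $u\in L^\infty(0,T;X)$ such that, for a subsequence,
\begin{equation}\label{eq:ae}
u_h,\,z_h,\,z_h^-\to u\quad\text{and}\quad W_h\to\beta(u)\qquad\text{a.e. in }\Omega_T .
\end{equation}

\subsection{Passage to the limit}
By \eqref{eq:energy} and \eqref{eq:ae}, $u_h\rightharpoonup u$ in $L^{q+1}(0,T;X)$, and $W_h\to\beta(u)$ weakly$^*$ in $L^\infty(0,T;X')$. The convex functional $\int_0^\tau F_t\dt$ is weakly lower semicontinuous on $L^{q+1}(0,T;X)$. In particular $\int_0^TF_t(u)\dt<\infty$.

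Let $v\in\mathcal A$, and let $\tau$ be such that $z_h(\tau)\to u(\tau)$ a.e.\ in $\Omega$. We sum \eqref{eq:dVI} over all $i$ with $t_i\le\pi_h(\tau)$ and drop the terms $\Delta_i$. The right-hand side converges to that of \eqref{eq:absVI}. On the left we use lower semicontinuity for the energy and Fatou's lemma for $\BB[z_h(\tau),v(\pi_h(\tau))]$. This proves \eqref{eq:absVI} for $v\in\mathcal A$.

For general $v\in W^{1,1}(0,T;X)$, let $\tau_*$ be the supremum of all $\tau\in[0,T]$ with $\int_0^\tau F_t(v)\dt<\infty$. For $\tau>\tau_*$ there is nothing to prove. On any interval $[0,\tau']$ with $\tau'<\tau_*$, the map $v$ coincides with $\zeta v+(1-\zeta)v_1$ for a cut-off function $\zeta(t)$ supported in $[0,\tau_*)$. The latter map is in $\mathcal A$ by convexity. This completes the proof of Theorems~\ref{thm:abstract} and~\ref{thm:exist}.\qed

\section{Proof of Theorem \ref{thm:regular}}\label{sec:regular}
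We assume \eqref{eq:G} and show that the solution constructed in Section~\ref{sec:exist} has the properties (i)--(iii).

\subsection{The approximating system}
Now $\mathcal A-u_*=V^{p,0}(E)\cap W^{1,1}(0,T;X)$. Hence $K(t)-u_*$ is a closed linear subspace of $X$ that is invariant under multiplication by matrix fields in $C_0^\infty(\R^n,\R^{N\times N})$. By dominated convergence it is invariant under all bounded measurable matrix fields. Consider the linear space
\[
\mathcal T:=\big\{\varphi\in V^{p,0}(E)\cap L^{q+1}(\Omega_T,\R^N):u_*+\varphi(t)\in K(t)\text{ for a.e. }t\big\}.
\]
It contains $C_0^\infty(E_+,\R^N)$, and it is invariant under multiplication by bounded measurable functions of $t$. It also contains every $\varphi\in L^p(0,T;W^{1,p}(\Omega,\R^N))$ with $|\varphi|\le C|u_h-u_*|$. Indeed, such a map is a bounded matrix field times $u_h-u_*$, and it has zero boundary values on $\partial\Omega$ by \cite[Lemma 1.25]{HKM}.

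We use \eqref{eq:EL} with $w=u_h+\varphi$ and apply Lemma~\ref{lem:HB}. This yields $\sigma_h\in\partial f(\D u_h)$ with $|\sigma_h|^{p'}\le c(|\D u_h|^p+G)$ such that, for every $\varphi\in\mathcal T$,
\begin{equation}\label{eq:dPDE}
\int_\Omega\partial_tW_h\cdot\varphi\dx=-\int_\Omega\sigma_h\cdot\D\varphi\dx\qquad\text{for a.e. }t .
\end{equation}
By \eqref{eq:energy} and Poincar\'e's inequality, $u_h\rightharpoonup u$ in $L^p(0,T;W^{1,p})$, and we may assume that $\sigma_h\rightharpoonup\sigma$ in $L^{p'}$. By \eqref{eq:dPDE}, $\sigma$ is a flux of $u$.

Since $f\ge0$, the subgradient inequality gives
\begin{equation}\label{eq:sign}
-\sigma_h\cdot\D(u_h-u_*)\le f(\D u_*).
\end{equation}
Thus \eqref{eq:dPDE} with $\varphi=u_h-u_*$ shows that
\[
\BB[u_h,u_*]-\BB[z_h^-,u_*]\le\int_\Omega\big(\beta(u_h)-\beta(z_h^-)\big)\cdot(u_h-u_*)\dx\le Ch
\]
for a.e.\ $t$. Hence $u_h$ is bounded in $L^\infty(0,T;X)$, and so $u_h\to u$ in $L^p(0,T;L^1)$. Ehrling's inequality $\|w\|_{L^p}\le\eps\|Dw\|_{L^p}+C_\eps\|w\|_{L^1}$ on $W_0^{1,p}$ now gives
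\begin{equation}\label{eq:Lp}
u_h\to u\qquad\text{in }L^p(\Omega_T,\R^N).
\end{equation}

\subsection{Equi-integrability}
For $k\in\N$ consider the monotone weight
\[
m:=\frac1k\sum_{j=k}^{2k-1}m^+_{10^j}.
\]
The $j$-th summand equals $0$ for $r+g\le10^j$ and $1$ for $r+g\ge10^{j+1}$. So at each point at most one summand has a nonzero gradient, and $[m]\le c/k$. Moreover $\Psi_m\ge(\bb-10^{2k})_+$, while $\Psi_m$ and $\hat m$ vanish where $\bb+\gamma\le10^k$.

We apply \eqref{eq:dchain} to the convex function $H=\Psi_m(\beta^{-1}(\cdot),u_*(x))$, for which $R_H\ge0$. Then we use \eqref{eq:dPDE} with $\varphi=P_m(u_h,u_*)\in\mathcal T$. By \eqref{eq:DP} and \eqref{eq:sign}, for every $t$,
\begin{align*}
\int_\Omega\big(\bb[z_h(t),u_*]-10^{2k}\big)_+\dx
&\le\int_\Omega\Psi_m(u_o,u_*)\dx+\iint_{\Omega_T}\hat m(u_h,u_*)f(\D u_*)\dz\\
&\quad+\frac ck\iint_{\Omega_T}|\sigma_h|\big(|Du_h|+|Du_*|\big)\dz .
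\end{align*}
The set where $\hat m(u_h,u_*)\ne0$ has measure at most $C10^{-k}$. Hence all three terms on the right tend to zero as $k\to\infty$, uniformly in $h$. By \eqref{eq:coerc}, the functions $|z_h(t)|^{q+1}$ are therefore equi-integrable in $\Omega$, uniformly in $h$ and $t$.

By Vitali's theorem there is a set $\mathcal G\subset(0,T)$ of full measure such that
\begin{equation}\label{eq:strong}
z_h(t)\to u(t)\text{ in }X\text{ for }t\in\mathcal G,\qquad\{|u(t)|^{q+1}\}_{t\in\mathcal G}\text{ is equi-integrable}.
\end{equation}
We may assume that for $t\in\mathcal G$ the map $u(t)$ lies in $W^{1,p}$ and equals $u_*$ a.e.\ outside $E^t$. By \eqref{eq:strong} and \eqref{eq:close}, we also have $z_h^-\to u$ in $L^{q+1}(\Omega_T,\R^N)$.

\subsection{Identification of the flux}
We use Minty's argument in a localized form. Let $0\le\eta\in C_0^\infty(E_+)$ and $\eta_h(x,t):=\eta(x,\pi_h(t))$. By \eqref{eq:dchain},
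\[
\bb[z_i,u_*]-\bb[z_{i-1},u_*]\le\int_{I_i}\partial_tW_h\cdot(u_h-u_*)\dt .
\]
We multiply by $\eta(\cdot,t_i)$, integrate over $\Omega$, sum by parts and use \eqref{eq:dPDE}. This gives
\[
\iint\sigma_h\cdot\D\big(\eta_h(u_h-u_*)\big)\dz\le\iint\partial_t\eta\,\bb[z_h^-,u_*]\dz .
\]
The right-hand side tends to $\iint\partial_t\eta\,\bb[u,u_*]\dz$, which equals $\iint\sigma\cdot\D(\eta(u-u_*))\dz$ by \eqref{eq:chain0}. By \eqref{eq:Lp}, $\D(\eta_h(u_h-u_*))-\eta\D u_h$ converges strongly in $L^p$ to $\D(\eta(u-u_*))-\eta\D u$. Hence
\[
\limsup_{h\to0}\iint\eta\,\sigma_h\cdot\D u_h\dz\le\iint\eta\,\sigma\cdot\D u\dz .
\]
For $Y\in L^p(\Omega_T,\R^N\times\R^{Nn})$ we have $f(Y)\ge f(\D u_h)+\sigma_h\cdot(Y-\D u_h)$. By the last inequality and weak lower semicontinuity,
\[
\iint\eta f(Y)\dz\ge\iint\eta\big[f(\D u)+\sigma\cdot(Y-\D u)\big]\dz .
\]
The choice $Y=\D u+y\one_S$ shows that $\sigma\in\partial f(\D u)$ a.e.\ in $\{\eta>0\}$. This proves (i).

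\subsection{One-sided limits}
Let $\mathcal S$ be the set of all $\Phi\in C_0^\infty(\R^N\times\R^N)$ for which $D_u\Phi(u,v)$ vanishes in a neighborhood of $\{u=0\}\cup\{u=v\}$. This is an algebra. It contains $\Phi_1(u)\Phi_2(v)$ whenever $\Phi_1\in C_0^\infty(\R^N)$ is locally constant near $0$ and near some point $v_0$, and $\Phi_2\in C_0^\infty(\R^N)$ is supported close enough to $v_0$. So $\mathcal S$ separates points and has no common zero. By the Stone--Weierstrass theorem, every continuous function with compact support is a uniform limit of elements of $\mathcal S$.

Fix $\Phi\in\mathcal S$. The function $H(w,v):=\Phi(\beta^{-1}(w),v)$ is smooth, and $D^2_wH$ has compact support in $\{w\ne0\}$, where $D^2\psi$ is positive definite. Thus $C\psi\pm H(\cdot,v)$ is convex for some $C$ independent of $v$, that is, $|R_{H(\cdot,v)}|\le CR_\psi$. The map $\Theta(u,v):=D_wH(\beta(u),v)$ is smooth, has compact support, and vanishes for $u=v$. Hence $\phi\,\Theta(u_h,u_*)\in\mathcal T$ for every $\phi\in W^{1,p}(\Omega)$ with $|\phi|\le1+\sup|\Phi|$. From \eqref{eq:dchain}, \eqref{eq:dPDE} and Young's inequality we obtain
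\[
\Big|\int_\Omega\phi\big(\Phi(z_i,u_*)-\Phi(z_{i-1},u_*)\big)\dx\Big|\le C\mu_h(I_i)+Ch\|D\phi\|_{L^p}^p .
\]
Here $C$ depends on $\Phi$ but not on $\phi$, and $\mu_h$ is the measure with density $\Delta_i/h+1+\|u_h(t)\|^p_{W^{1,p}}$ on $I_i$. By \eqref{eq:energy} we may assume that $\mu_h$ converges weakly$^*$ to a finite measure $\mu$ on $[0,T]$.

Write $y(t):=\Phi(u(t),u_*)$ and let $J\subset(0,T)$ be an open interval. Summing over $i$ and letting $h\to0$, we find for $s,t\in J\cap\mathcal G$ that
\begin{equation}\label{eq:osc}
\Big|\int_\Omega\phi\,(y(t)-y(s))\dx\Big|\le C\mu(J)+C|J|\,\|D\phi\|^p_{L^p}.
\end{equation}
We have $|y(t)-y(s)|^2=y(t)^2-y(s)^2-2y(s)(y(t)-y(s))$. We apply \eqref{eq:osc} to $\Phi^2\in\mathcal S$ with $\phi=1$, and to $\Phi$ with $\phi=y(s)$. We choose $s\in J\cap\mathcal G$ such that $\|Dy(s)\|_{L^p}^p$ does not exceed its mean over $J$. Then
\[
\sup_{t\in J\cap\mathcal G}\|y(t)-y(s)\|_{L^2}^2\le C\mu(J)+C\int_J\|Dy\|_{L^p}^p\dt .
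\]
For $J=(\tau-\eps,\tau)$ and for $J=(\tau,\tau+\eps)$ the right-hand side tends to zero with $\eps$, because these intervals decrease to the empty set. So $y$ has one-sided limits in $L^2(\Omega)$ along $\mathcal G$ at every $\tau$.

By uniform approximation, the same is true for every continuous $\Phi$ with compact support. We take $\Phi$ equal to a component of $u$ on a large ball of $\R^{2N}$. Chebyshev's inequality then shows that $u(t)$ has one-sided limits in measure along $\mathcal G$. By \eqref{eq:strong} they are limits in $X$. We denote them by $u(\tau\pm)$ and choose $t\mapsto u(t+)$ as the representative of $u$. Together with Lemma~\ref{lem:initial}, this proves (ii).

\subsection{Continuity in time}
Let $\tau\in(0,T)$ and $v\in\mathcal A$. For $s,t\in\mathcal G$ with $s<\tau<t$, \eqref{eq:dVI} and \eqref{eq:strong} yield
\[
\BB[u(t),v(t)]\le\BB[u(s),v(s)]+\int_s^t\big[F_{t'}(v)+C(v)\|\partial_tv\|_X\big]\,\mathrm{d}t' .
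\]
Letting $s\uparrow\tau$ and $t\downarrow\tau$, we obtain by density
\begin{equation}\label{eq:jump}
\BB[u(\tau+),w]\le\BB[u(\tau-),w]\qquad\text{for all }w\in K(\tau).
\end{equation}
Let $S:=\{u(\tau-)\ne u_*\}$. For $t\in\mathcal G$ we have
\[
\int_{S\setminus E^t}|u(\tau-)-u_*|\dx\le\|u(\tau-)-u(t)\|_{L^1}.
\]
Hence $\esslim_{t\uparrow\tau}\Le^n(S\setminus E^t)=0$. If there is no flat top at $\tau$, then $S\setminus E^\tau$ is a null set, and $u(\tau-)\in K(\tau)$ by Lemma~\ref{lem:initial}. The choice $w=u(\tau-)$ in \eqref{eq:jump} proves (iii).

\subsection{Domains with a flat top}
Let $E$ and $\tau$ be as in the last part of the theorem, and let $u_o=u_*=0$. Let $S$ be the set from the definition of a flat top, and let $x_0$ be a density point of $S$. By Lemma~\ref{lem:density}\,(b), there are $r>0$ and $s\in(0,\tau)$ such that $B_r(x_0)\subset E^t$ for a.e.\ $t\in(s,\tau)$.

Take $\phi\in C_0^\infty(B_r(x_0),\R^N)$ with $\phi(x_0)\ne0$, and a smooth $\zeta$ with $\zeta=0$ on $[0,s]$ and $\zeta(\tau)=1$. We put $g(x,t):=\zeta(t)\phi(x)$ and, for $M>0$,
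\[
f(x,t,u,\xi):=|\xi-Dg|^p+|Dg|^p+M|u-g|^p .
\]
This integrand satisfies \eqref{eq:f} and \eqref{eq:G}. For every $t<\tau$, the map $g$ coincides on $[0,t]$ with a comparison map. Hence every variational solution satisfies, for a.e.\ $t<\tau$,
\[
\BB[u(t),g(t)]+M\iint_{\Omega_t}|u-g|^p\le\|\partial_tg\|_\infty\iint_{\Omega_t}|\beta(g)-\beta(u)| .
\]
Since $g$ is bounded, for every $\eps>0$ there is $C_\eps$, independent of $u$, with
\[
|\beta(g)-\beta(u)|\le\eps+\eps\bb[u,g]+C_\eps|u-g|^p .
\]
To see this, distinguish between large and bounded values of $|u|$. For small $\eps$ and $M=C_\eps\|\partial_tg\|_\infty$, absorption gives $\esssup_{t<\tau}\BB[u(t),g(t)]\le C\eps$, with $C$ independent of $\eps$ and $u$. We fix $\eps$ such that $C\eps<\int_S\bb[0,\phi]\dx$.

Suppose that $u(t)$ had an essential limit $w$ in $X$ as $t\to\tau$ from both sides. As in the preceding subsection, $S':=\{w\ne0\}$ satisfies $\esslim_{t\to\tau}\Le^n(S'\setminus E^t)=0$. By Lemma~\ref{lem:density}\,(b), for each density point $x$ of $S'$ the point $(x,\tau)$ is interior to $\overline{E_+}$, so that $x\in E^\tau$. Thus $w=0$ a.e.\ on $S$. This gives $\int_S\bb[0,\phi]\dx\le\BB[w,\phi]\le C\eps$, a contradiction.\qed

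\section{Proof of Theorem \ref{thm:all}}\label{sec:all}
\subsection{The time derivative}
Let $u$ be any variational solution and $\varphi\in C_0^\infty(E_+,\R^N)$. We use $v=u_*+\varphi$ in \eqref{eq:VI}, at times $\tau$ beyond the support of $\varphi$. The integral of $\partial_tv\cdot\beta(v)=\partial_t\gamma(v)$ vanishes. Hence, for a.e.\ such $\tau$,
\begin{equation}\label{eq:test}
\begin{split}
&\BB[u(\tau),u_*]+\iint_{\Omega_\tau}\beta(u)\cdot\partial_t\varphi\dz\\
&\qquad\le\BB[u_o,u_*]+\iint_{\Omega_\tau}\big[f(\D u_*+\D\varphi)-f(\D u)\big]\dz .
\end{split}
\end{equation}
In particular $\iint\beta(u)\cdot\partial_t\varphi\dz\le c\mathcal M+c\|\D\varphi\|_{L^p}^p$. We replace $\varphi$ by $\lambda\varphi$ and optimize over $\lambda\in\R$ to get
\[
\Big|\iint_E\beta(u)\cdot\partial_t\varphi\dz\Big|\le c\mathcal M^{1/p'}\|\D\varphi\|_{L^p}.
\]
The Hahn--Banach theorem now gives (i).

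\subsection{Cut-off functions}
In this subsection and the next two, the assumptions of (ii) are in force. For small $\rho>0$ define $\theta=\theta(\rho)$ by $\omega(2\theta)=\rho/2$, and put
\[
\eta_\rho(x,t):=\sup_{0\le s\le t}\Big[\vartheta\Big(\frac{d(x,s)}\rho\Big)-\frac{t-s}\theta\Big],\qquad
Z_\rho:=\big\{\tfrac\rho2<d<2\rho\big\}.
\]
The function $\eta_\rho$ takes values in $[0,1]$, is $\frac c\rho$-Lipschitz in $x$, and equals $1$ where $d\ge2\rho$. Moreover, $\eta_\rho+t/\theta$ is nondecreasing in $t$.

If $0\le k\le\min\{\theta,t\}$ and $\eta_\rho(x,t-k)>0$, then $d(x,s)>\rho$ for some $s\in(t-2\theta,t]$. By \eqref{eq:modulus}, this implies $d(x,t)>\rho/2$. In particular, $D\eta_\rho=0$ a.e.\ outside $Z_\rho$. For $w\in V^{p,0}(E)$, Lemma~\ref{lem:density}\,(a) gives
\[
\iint|w|^p|D\eta_\rho|^p\dz\le c\iint_{Z_\rho}\frac{|w|^p}{d^p}\dz\to0\qquad\text{as }\rho\downarrow0 .
\]
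Since $\eta_\rho\to1$ on $E$ and $\D w=0$ a.e.\ outside $E$, it follows that
\begin{equation}\label{eq:etaw}
\eta_\rho w\to w\qquad\text{in }L^p(0,T;W^{1,p}).
\end{equation}

For $0<k\le\theta$ and $t\ge k$ let $\eta_{\rho,k}(t):=\frac1k\int_{t-k}^t\eta_\rho(s)\,\mathrm{d}s$. This function is Lipschitz and vanishes outside $E$. Its time derivative $\frac1k(\eta_\rho(t)-\eta_\rho(t-k))$ can be negative only if $\eta_\rho(t)<1$ and $\eta_\rho(t-k)>0$. Therefore
\begin{equation}\label{eq:dteta}
\partial_t\eta_{\rho,k}\ge-\tfrac1\theta\one_{Z_\rho}.
\end{equation}
As $k\downarrow0$, we have $\D\eta_{\rho,k}\to\D\eta_\rho$ a.e.\ and boundedly. Since $d$ is lower semicontinuous, $\eta_{\rho,k}(x,t)\to1$ at every point with $d(x,t)>2\rho$.

For $\zeta\in C_0^\infty((0,\tau))$, the map $\zeta(\eta_{\rho,k}-\eps)_+w$ has compact support in $E_+\cap\Omega_\tau$. We mollify it and then let $\eps\downarrow0$, $k\downarrow0$, $\rho\downarrow0$ and $\zeta\to1$. This shows that
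\begin{equation}\label{eq:dense}
\text{each }w\in V^{p,0}(E)\text{ is a limit in }L^p(0,\tau;W^{1,p})\text{ of maps in }C_0^\infty(E_+\cap\Omega_\tau,\R^N).
\end{equation}

\subsection{A reverse energy inequality}
Let $u$ be a variational solution and $\sigma$ a flux of $u$. In $E_+$ we use the representative from Lemma~\ref{lem:chain}, and we put $u=u_*$ outside $E$. By Fatou's lemma, $u(t)$ is then bounded in $X$ for all $t\in(0,T)$.

\begin{lemma}\label{lem:reverse}
The function
\[
e(\tau):=\BB[u(\tau),u_*]+\iint_{\Omega_\tau}\sigma\cdot\D(u-u_*)\dz
\]
is nondecreasing on $(0,T)$.
\end{lemma}

\begin{proof}
For $j\in\N$ consider the weight $m:=m^-_{1/j}-m^-_{1/j}m_j^+$. It is a difference of monotone weights, so \eqref{eq:chain} holds for it. It vanishes if $r\le\frac1{4j}$, or $r\ge8j$, or $g\ge2j$. Hence $0\le\Psi_m\le8j$, and $\Psi_m(u,v)\ne0$ requires $\gamma(v)<2j$ and $\bb[u,v]>\frac1{4j}$. These two conditions bound $|u-v|$ from below by a positive constant depending on $j$ and $q$. With $\Psi:=\Psi_m(u,u_*)$ and $P:=P_m(u,u_*)\in V^{p,0}(E)$, we conclude that
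\begin{equation}\label{eq:Psip}
0\le\Psi\le C_j|u-u_*|^p .
\end{equation}

Put $Q(\rho):=\iint_{Z_\rho}|u-u_*|^pd^{-p}\dz$ and let $0<s<\tau<T$. We use $\eta_{\rho,k}$ in \eqref{eq:chain}, apply \eqref{eq:dteta} and \eqref{eq:Psip}, and let $k\downarrow0$. This gives
\begin{equation}\label{eq:prelimit}
\int_\Omega\Psi(\tau)\dx\ge\int_{\{d(\cdot,s)>2\rho\}}\Psi(s)\dx-C_j\frac{(2\rho)^pQ(\rho)}{\theta(\rho)}-\int_s^\tau\!\!\int_\Omega\sigma\cdot\D(\eta_\rho P)\dz .
\end{equation}
Fix a small $\rho_0>0$. By Fubini's theorem, Lemma~\ref{lem:density}\,(a) and \eqref{eq:osgood},
\begin{align*}
\int_0^{\rho_0}Q(\rho)\frac{\mathrm{d}\rho}\rho&\le\log4\iint_E\frac{|u-u_*|^p}{d^p}\dz<\infty,\\
\int_0^{\rho_0}\frac{\theta(\rho)}{\rho^p}\frac{\mathrm{d}\rho}\rho&=\frac1p\int_0^{\theta(\rho_0)}\big[(2\omega(2t))^{-p}-\rho_0^{-p}\big]\dt=\infty .
\end{align*}
So $\rho^pQ(\rho)/\theta(\rho)\to0$ along some sequence $\rho\downarrow0$. Along this sequence, \eqref{eq:prelimit} and \eqref{eq:etaw} yield
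\[
\int_\Omega\Psi(\tau)\dx\ge\int_\Omega\Psi(s)\dx-\int_s^\tau\!\!\int_\Omega\sigma\cdot\D P\dz .
\]
Finally let $j\to\infty$. Then $m\to1$ pointwise on $\{r>0\}$, and $[m]$ stays bounded. Hence $\Psi(t)\to\bb[u(t),u_*]$ in $L^1(\Omega)$ for every $t$ by dominated convergence, and $P\rightharpoonup u-u_*$ in $L^p(0,T;W^{1,p})$ by \eqref{eq:DP}. We arrive at $e(\tau)\ge e(s)$.
\end{proof}

\subsection{Energy identity and continuity}
Let $\tau\in(0,T)$ and $\varphi\in C_0^\infty(E_+\cap\Omega_\tau,\R^N)$. Inequality \eqref{eq:test} holds at a.e.\ time after $\tau$, and by Lemma~\ref{lem:reverse} it holds at $\tau$ itself. We replace $\beta(u)\cdot\partial_t\varphi$ by $\sigma\cdot\D\varphi$. By \eqref{eq:dense} we may then insert $\varphi=u-u_*+\phi$ for any $\phi\in V^{p,0}(E)$. This gives
\begin{equation}\label{eq:final}
e(\tau)+\iint_{\Omega_\tau}\sigma\cdot\D\phi\dz\le\BB[u_o,u_*]+\iint_{\Omega_\tau}\big[f(\D u+\D\phi)-f(\D u)\big]\dz .
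\end{equation}
For $\phi=0$ we get $e\le\BB[u_o,u_*]$. On the other hand, $e$ is nondecreasing, and $e(0+)=\BB[u_o,u_*]$ by Lemma~\ref{lem:initial}. Hence $e\equiv\BB[u_o,u_*]$. We cancel these terms in \eqref{eq:final} and let $\tau\uparrow T$. Lemma~\ref{lem:HB} then provides a flux with values in $\partial f(\D u)$, so $u$ is a weak solution.

Since $e$ is constant, $t\mapsto\BB[u(t),u_*]$ is continuous. Let $\tau\in(0,T)$ and let $A\subset E^\tau$ be compact. By Lemma~\ref{lem:chain}, $u(t)\to u(\tau)$ in $L^{q+1}(A)$ as $t\to\tau$. Consequently,
\[
\lim_{t\to\tau}\int_{\Omega\setminus A}\bb[u(t),u_*]\dx=\int_{E^\tau\setminus A}\bb[u(\tau),u_*]\dx .
\]
The right-hand side is arbitrarily small for suitable $A$. By \eqref{eq:bnorm}, $u(t)\to u(\tau)$ in $X$. Continuity at $t=0$ now follows from Lemma~\ref{lem:initial}. This proves (ii).

\subsection{Optimality of the H\"older exponent}
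Let $0<\alpha<\frac1p$ and $\kappa:=2^{-1/\alpha}$, so that $2\kappa^{1/p}<1$. The number $T\in(0,1]$ will be chosen at the end, and the constants $c,c_0$ below do not depend on it.

Let $\mathcal C\subset[0,T]$ be the Cantor set obtained by keeping, in each step, the two outer subintervals of relative length $\kappa$. Let $\Gamma\colon[0,T]\to[0,1]$ be its Cantor function, which is H\"older continuous with exponent $\alpha$. Put $t_*:=\kappa T$, so that $t_*\in\mathcal C$ and $\Gamma(t_*)=\frac12$. Define
\[
R(t):=2-\Gamma(t)+\tfrac14\one_{\{t>t_*\}},\qquad\Omega:=B_3,\qquad E:=\{(x,t)\in\Omega_T:|x|<R(t)\}.
\]
The function $R$ is lower semicontinuous and $1\le R\le2-\frac12\Gamma$. The set $E$ is relatively open and satisfies \eqref{eq:density} with $\delta=\frac12$, as well as \eqref{eq:modulus} with $\omega(t)=Ct^\alpha$.

We take $f=\frac1p|\xi|^p$, $u_*=0$ and $u_o=\one_{B_2}e_1$, where $e_1\in\R^N$ is a unit vector. Let $\lambda(t):=\dist(t,\mathcal C)^{1/p}$ and $Z:=\{0<d<\lambda\}$, and define
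\[
u:=\frac d\lambda\,e_1\ \text{ in }Z,\qquad u:=e_1\ \text{ in }E\setminus Z,\qquad u:=0\ \text{ outside }E .
\]
Then $u(t)$ tends in $X$ to $\one_{B_{3/2}}e_1$ as $t\uparrow t_*$, and to $\one_{B_{7/4}}e_1$ as $t\downarrow t_*$. It remains to show that $u$ is a variational solution.

A gap of $\mathcal C$ of length $l$ contributes $c\,l^{1/p}$ to $\int\lambda^{1-p}\dt$. If $\kappa^{k+1}T<\tau\le\kappa^kT$, then $\Gamma(\tau)\ge2^{-k-1}$, and therefore
\begin{equation}\label{eq:cost}
\iint_{Z\cap\Omega_\tau}\lambda^{-p}\dz\le c\int_0^\tau\lambda^{1-p}\dt\le c\sum_{j=0}^\infty2^j(\kappa^{k+j}T)^{1/p}\le cT^{1/p}\Gamma(\tau).
\end{equation}
Since $|Du|=\lambda^{-1}\one_Z$ a.e., we have $u\in V^p_q(E)$.

Fix $x$. On a compact time interval on which $(x,t)\in E$, the distance $d(x,t)$ is bounded away from zero. So $u(x,\cdot)$ differs from $e_1$ there only in a compact subset of finitely many gaps, and in each gap $d(x,\cdot)$ is constant. Hence $\beta(u(x,\cdot))$ is locally Lipschitz on $\{t:(x,t)\in E\}$, with $|\partial_t\beta(u)|\le\frac qp\lambda^{-p}\one_Z$.

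Let $v$ be a comparison map. By Lemma~\ref{lem:density}\,(a), Young's inequality and \eqref{eq:cost},
\begin{equation}\label{eq:pair}
\begin{split}
\iint_{Z\cap\Omega_\tau}|\partial_t\beta(u)||v|\dz&\le c\iint_{Z\cap\Omega_\tau}\lambda^{1-p}\frac{|v|}d\dz\\
&\le\iint_{\Omega_\tau}\tfrac1p|Dv|^p\dz+cT^{1/p}\Gamma(\tau).
\end{split}
\end{equation}
The set $\{t:(x,t)\in E\}$ consists of at most two intervals. If $|x|\ne\frac32$, each of their endpoints in $(0,T)$ borders on a nondegenerate interval of the complement. For a.e.\ $x$, the absolutely continuous function $v(x,\cdot)$ therefore vanishes at these endpoints. Together with \eqref{eq:pair} and the boundedness of $u$, this shows that $\beta(u)\cdot v$ is absolutely continuous in $t$ for a.e.\ $x$. Its derivative is $\beta(u)\cdot\partial_tv+\one_Z\partial_t\beta(u)\cdot v$. It follows that
\begin{align*}
&\BB[u(\tau),v(\tau)]-\BB[u_o,v(0)]-\iint_{\Omega_\tau}\partial_tv\cdot(\beta(v)-\beta(u))\dz\\
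&\qquad=\tfrac q{q+1}\big(\|u(\tau)\|_X^{q+1}-\|u_o\|_X^{q+1}\big)-\iint_{Z\cap\Omega_\tau}\partial_t\beta(u)\cdot v\dz .
\end{align*}
The first term on the right is at most $-\frac q{q+1}\Le^n(B_2\setminus B_{R(\tau)})\le-c_0\Gamma(\tau)$ with $c_0>0$. By \eqref{eq:cost} and \eqref{eq:pair}, the left-hand side of \eqref{eq:VI} minus its right-hand side is thus at most $(cT^{1/p}-c_0)\Gamma(\tau)$. For small $T$ this is nonpositive for all $\tau$ and $v$, which proves (iii).\qed

\begin{remark}
By Remark~\ref{rem:flat}, this domain has no flat top. Theorem~\ref{thm:regular} therefore gives a second variational solution with the same data, which is continuous and is a weak solution.
\end{remark}

\end{document}
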